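\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bn}{{\mathbf n}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[A local comparison of Asai $L$-functions]
{Hermitian matrices and a local comparison of Asai $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary local proof of the theorem of Anandavardhanan and
Rajan that the Rankin-Selberg and Langlands-Shahidi methods attach the
same Asai $L$-function to a square integrable representation of
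$GL_n(E)$. The two gamma factors are computed by one integral over the
Hermitian matrices.
\end{abstract}

\maketitle

\section{Introduction}

Let $E/F$ be a quadratic extension of non-archimedean local fields of
characteristic zero. A representation $\pi$ of $GL_n(E)$ is called
distinguished if it carries a non-zero $GL_n(F)$-invariant linear form.
For square integrable $\pi$, this property is detected by the
Rankin-Selberg Asai $L$-function $L_1(s,As(\pi))$ of Flicker and Kable
\cite{flicker1,flicker2,kable}. Reducibility of the representation of
$U(n,n)$ induced from $\pi$ is governed instead by the Langlands-Shahidi
Asai $L$-function $L_2(s,As(\pi))$ \cite{goldberg,shahidi90}. The two
questions are linked by the main theorem of Anandavardhanan and Rajan
\cite{ar}:

\begin{theorem}\label{matching}
For every square integrable representation $\pi$ of $GL_n(E)$,
\[L_1(s,As(\pi))=L_2(s,As(\pi)).\]
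\end{theorem}

The proof in \cite{ar} realises $\pi$ as a component of a cuspidal
automorphic representation and compares two global functional equations.
The comparison is short, but it rests on a globalisation theorem, the
global theories of both methods, both unramified computations, and the
agreement of the two methods at split places, including the archimedean
ones. Matringe \cite{matringe} used the theorem to treat all generic
representations. The later comparisons of epsilon factors
\cite{akmss,bp1}, the second of which reproves Theorem \ref{matching},
also use global methods. We know of no earlier local proof for general
$n$.

We shall compare the two definitions directly. Let $\gamma_1(s)$ be the
Rankin-Selberg gamma factor of $\pi$, and let $C(s)$ be its local
coefficient for the Siegel parabolic of $U(n,n)$. Theorem
\ref{matching} is a quick consequence of the following:

\begin{theorem}\label{gamma}
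If $\pi$ is square integrable, then $\gamma_1(s)/C(s)$ is a non-zero
constant.
\end{theorem}

The reason is as follows. For a Whittaker function $W$ of $\pi$, the
definition of $C(s)^{-1}$ unfolds to the integral
\[\int_{X={}^t\bar X}W(X)\,\psi_0(-X_{nn})\,|\det X|^{s-n}\,dX.\]
Almost every Hermitian matrix is ${}^t\bar u\,t\,u$, with $u$ lower
unipotent and $t$ diagonal \emph{with entries in $F$}. In these
coordinates the integral is an average of Rankin-Selberg integrals over
$GL_n(F)$, and so it also computes $\gamma_1(s)^{-1}$. The only analytic
point is that the integral need not converge absolutely, and the two
methods truncate it differently. We show that it converges absolutely
once the integrand is averaged over a small compact torus, which
preserves both truncations.

Beyond the facts that enter the two definitions, we quote only two
standard results: the Kirillov model contains the compactly supported
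functions, and tempered intertwining integrals converge for
${\rm Re}(s)>0$. No automorphic forms, archimedean theory, unramified
computations, multiplicativity or classification of discrete series are
needed. The ramification of $E/F$ and the residue characteristic are
arbitrary. The sources of the techniques are described at the end of
Section \ref{section:proof}.

\section{Asai $L$-functions}

\subsection{Notation}
Let $\varpi$ be a uniformizer of $F$ and $q$ the order of its residue
field. We extend the normalised absolute value $|\cdot|$ of $F$ to $E$.
Thus $|x|_E=|x|^2$, and a ball of radius $r$ in $E$ has volume
proportional to $r^2$. Put $\langle x\rangle=\max(1,|x|)$. We write
$\|\cdot\|$ for the maximum norm on row vectors, $e_n=(0,\ldots,0,1)$,
and $g^*={}^t\bar g$.

Fix a non-trivial character $\psi_0$ of $F$ and a non-zero $\Delta\in E$
of trace zero, and put
\[\im x=\Delta(x-\bar x)\in F,\qquad \psi(x)=\psi_0(\im x)\qquad(x\in E).\]
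Let $T$, $N$ and $N^-$ be the diagonal, upper unipotent and lower
unipotent subgroups of $GL_n$, and let $w$ be the antidiagonal
permutation matrix. The character $\psi(\nu)=\psi(\sum_i\nu_{i,i+1})$ of
$N(E)$ is trivial on $N(F)$. On $T(F)$ we use the coordinates
\[\tau_i=t_i/t_{i+1}\quad(i<n),\qquad \tau_n=t_n,\qquad
\text{so that}\quad\det t=\prod_{i=1}^n\tau_i^{\,i}.\]

For an Iwasawa decomposition $g=\nu bk$, with $\nu\in N(E)$,
$b\in T(E)$ and $k\in GL_n(\OO_E)$, put
\[\delta(g)=\prod_{i=1}^n|b_i|^{n+1-2i}.\]
On $T(F)$ this is the modulus character of the Borel subgroup of
$GL_n(F)$. On $T(E)$ it is the square root of the modulus character for
$GL_n(E)$. Let $D_j(g)=|b_{n-j+1}\cdots b_n|$; this is the largest
absolute value of a $j\times j$ minor of the last $j$ rows of $g$. For
$u\in N^-(E)$ we have $|\det b|=1$ and $D_j(u)\geq 1$, whence
\begin{equation}\label{minors}
\delta(u)=\prod_{j=1}^{n-1}D_j(u)^{-2},\qquad
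1\leq\|e_nu\|\leq\delta(u)^{-1/2}.
\end{equation}

Throughout, $(\pi,V)$ is an irreducible representation of $GL_n(E)$ with
unitary central character which is square integrable modulo the centre.
It is generic. Let $\lambda$ be a non-zero $\psi$-Whittaker functional,
so that the Whittaker model $\WW(\pi,\psi)$ consists of the functions
$W(g)=\lambda(\pi(g)\xi)$ with $\xi\in V$. The next bound is standard
(compare \cite{cs,bp1}).

\begin{lemma}\label{bound}
Let $W\in\WW(\pi,\psi)$. Then $|W(g)|\ll\delta(g)$, and there is an $R$
such that $W(\nu bk)=0$ unless $|b_i/b_{i+1}|\leq R$ for all $i<n$.
\end{lemma}

\begin{proof}
As $W$ has finitely many right translates under $GL_n(\OO_E)$, it is
enough to consider $W(b)$. The assertion on the support follows from
$W(b)=W(b\nu)=\psi(b\nu b^{-1})W(b)$ for $\nu\in N(E)$ near $1$. After
translating $W$ by a fixed diagonal matrix, we may assume $R=1$.

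Let $J$ be a principal congruence subgroup fixing $\xi$, with $\psi$
trivial on $J\cap N(E)$, and let $e_J$ denote averaging over $J$. If all
$|b_i/b_{i+1}|\leq1$, the Iwahori factorisation of $J$ gives
$W(b)=\lambda(e_J\pi(b)\xi)$. Now $g\mapsto\lambda(e_J\pi(g)\xi)$ is a
matrix coefficient. It is constant on $JbJ$, whose volume modulo the
centre is $\gg\delta(b)^{-2}$. Square integrability gives
$|W(b)|\ll\delta(b)$.
\end{proof}

\subsection{Rankin-Selberg method}
For $W\in\WW(\pi,\psi)$ and $\Phi\in C_c^\infty(F^n)$, put
\[\Psi(s,W,\Phi)=\int_{N(F)\backslash GL_n(F)}W(g)\Phi(e_ng)|\det g|^s\,dg.\]
By \cite{flicker2,kable}, these integrals are rational functions of
$q^{-s}$ and span a fractional ideal of $\C[q^s,q^{-s}]$. By definition,
$L_1(s,As(\pi))$ is its generator of the form $P_1(q^{-s})^{-1}$, with
$P_1$ a polynomial and $P_1(0)=1$. The gamma factor is defined by the
local functional equation \cite[Theorem 3]{kable}:
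\begin{gather}
\Psi(1-s,\widetilde W,\hat\Phi)=\gamma_1(s)\Psi(s,W,\Phi),\label{fe}\\
\gamma_1(s)=\epsilon_1(s)\,\frac{L_1(1-s,As(\pi^\vee))}{L_1(s,As(\pi))}.
\label{eps}
\end{gather}
Here $\widetilde W(g)=W(w\,{}^tg^{-1})$ lies in
$\WW(\pi^\vee,\psi^{-1})$, the Fourier transform is
$\hat\Phi(y)=\int\Phi(x)\psi_0(x\,{}^ty)\,dx$, and $\epsilon_1(s)$ is a
non-zero monomial in $q^{-s}$.

\begin{proposition}\label{numerator}
The integrals $\Psi(s,W,\Phi)$ converge absolutely for ${\rm Re}(s)>0$.
The functions $L_1(s,As(\pi))^{-1}$ and $\gamma_1(s)$ have the same
zeros, counted with multiplicity.
\end{proposition}

\begin{proof}
In Iwasawa coordinates $dg=\delta(t)^{-1}d^\times t\,dk$. By Lemma
\ref{bound}, the integral is dominated by
$\prod_{i=1}^n\int_{|\tau_i|\leq R}|\tau_i|^{i\,{\rm Re}(s)}d^\times\tau_i$
for some $R$. This proves convergence, and shows that the poles of
$L_1(s,As(\pi))$ lie in ${\rm Re}(s)\leq0$. By the same argument for
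$\pi^\vee$, the poles of $L_1(1-s,As(\pi^\vee))$ lie in
${\rm Re}(s)\geq1$. So nothing cancels in \eqref{eps}.
\end{proof}

\subsection{Langlands-Shahidi method}
Let $\HH$ be the space of Hermitian matrices in $M_n(E)$. Put
\[w_0=\begin{pmatrix}0&1_n\\-1_n&0\end{pmatrix},\quad
\bm(g)=\begin{pmatrix}g&0\\0&(g^*)^{-1}\end{pmatrix},\quad
\bn(X)=\begin{pmatrix}1_n&X\\0&1_n\end{pmatrix},\]
for $g\in GL_n(E)$ and $X\in\HH$. These elements belong to the group
$U(n,n)=\{h\mid hw_0h^*=w_0\}$. The representation $I(s,\pi)$ induced
from $\pi\otimes|\det|_E^{s/2}$ consists of the smooth functions
$f:U(n,n)\to V$ with
\[f(\bn(X)\bm(g)h)=|\det g|^{s+n}\pi(g)f(h).\]
The intertwining operator
\[A(s)f(h)=\int_\HH f(w_0^{-1}\bn(X)h)\,dX\]
maps $I(s,\pi)$ to $I(-s,\pi')$, where $\pi'(g)=\pi((g^*)^{-1})$. Since
$\pi$ is tempered, the integral converges absolutely for ${\rm Re}(s)>0$
when paired with any vector of $\pi^\vee$
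\cite[Proposition IV.2.1]{waldspurger}.

The Whittaker functionals on $I(s,\pi)$ and $I(-s,\pi')$, for the
character $\bm(\nu)\bn(X)\mapsto\psi(\nu)\psi_0(X_{nn})$, are
\begin{align*}
\Lambda(f)&=\int_L\lambda\big(\pi(w)f(w_0\bn(Y))\big)\psi_0(-Y_{nn})\,dY,\\
\Lambda'(f')&=\int_L\lambda\big(f'(w_0\bn(Y))\big)\psi_0(-Y_{nn})\,dY.
\end{align*}
Here $L\subset\HH$ is a lattice, and each integral is independent of $L$
once $L$ is large enough \cite[Section 2]{cs}. The local coefficient
\cite{shahidi81} is the meromorphic function defined by
\begin{equation}\label{lc}
\Lambda(f)=C(s)\,\Lambda'(A(s)f).
\end{equation}

For this parabolic the adjoint representation of the $L$-group is
irreducible. So the Langlands-Shahidi Asai gamma factor is $C(s)$, up to
a factor $ab^s$ with $a\neq0$, $b>0$, which accounts for the choice of
measures, generic character and Weyl representative
\cite[Theorem 3.5]{shahidi90}, \cite{goldberg}. (As in \cite{ar}, the
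normalisation is the one that gives Tate's factor of $\pi|_{F^\times}$
when $n=1$.) The $L$-function is defined from the numerator of the gamma
factor. In other words, $L_2(s,As(\pi))=P_2(q^{-s})^{-1}$, where $P_2$ is
the polynomial with $P_2(0)=1$ such that $P_2(q^{-s})$ and $C(s)$ have
the same zeros, counted with multiplicity.

\section{Proof of Theorem \ref{matching}}\label{section:proof}

Let $P=\{p\in GL_n(E)\mid e_np=e_n\}$. By a theorem of Gelfand and
Kazhdan \cite{gk} (see also \cite[Section 5]{bz}), every smooth function
on $P$ which is left $(N(E),\psi^{-1})$-equivariant and compactly
supported modulo $N(E)$ is the restriction of an element of
$\WW(\pi^\vee,\psi^{-1})$. We can therefore fix
$W(g)=\lambda(\pi(g)\xi)$ such that
\begin{equation}\label{choice}
W(w)=\widetilde W(1)=1,\qquad
\widetilde W(p)=0\ \text{ for }p\in P\text{ with }|\det p|\neq1.
\end{equation}
For real $s>0$ and invertible $X\in\HH$, put
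\[\Omega_s(X)=W(X)\,\psi_0(-X_{nn})\,|\det X|^{s-n}.\]

Outside a set of measure zero, each $X\in\HH$ is uniquely $u^*tu$ with
$t\in T(F)$ and $u\in N^-(E)$. This change of variables is triangular,
with Jacobian $\prod_i|t_i|^{2(i-1)}$, so that
$dX=|\det t|^n\delta(t)^{-1}d^\times t\,du$ for suitable Haar measures.
Since $u^*\in N(E)$ and $X_{nn}=t_n$, we get
\begin{equation}\label{coords}
\Omega_s(X)\,dX=\psi(u^*)\,W(tu)\,\psi_0(-t_n)\,|\det t|^s\,
\delta(t)^{-1}\,d^\times t\,du.
\end{equation}

Choose $m\geq1$ such that $J=1+\varpi^mM_n(\OO_E)$ fixes $\xi$. Let
$\Gamma$ be the compact group of pairs $(z,a)$, where
$a=\diag(a_1,\ldots,a_{n-1},1)$ and $z,a_i\in1+\varpi^m\OO_F$. It acts on
$\HH$, preserving $dX$ and $|\det X|$, by
\[X\mapsto zaXa,\qquad\text{that is,}\qquad
(t,u)\mapsto(za^2t,\;a^{-1}ua).\]
Let $\Omega_s^\natural$ be the average of $\Omega_s$ over $\Gamma$. If
$\chi$ is a $\Gamma$-invariant function and $\Omega_s\chi$ is
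integrable, then
\begin{equation}\label{average}
\int_\HH\Omega_s\,\chi\,dX=\int_\HH\Omega_s^\natural\,\chi\,dX.
\end{equation}

\begin{proposition}\label{key}
There is an $s_0\in(0,1)$ such that, for $0<s<s_0$, the integral
$Z(s)=\int_\HH\Omega_s^\natural(X)\,dX$ converges absolutely.
\end{proposition}

We prove this in \S\ref{section:convergence}, after deducing the
theorems. Let $0<s<s_0$, with $s$ not a pole of $C$ or $\gamma_1$.

\subsection{The local coefficient}
We show that
\begin{equation}\label{ls}
C(s)Z(s)=1.
\end{equation}
Let $L_0\subset\HH$ be a lattice on which $\psi_0(Y_{nn})=1$, and let
$\varphi$ be its characteristic function divided by its volume. Let
$f\in I(s,\pi)$ be supported on the open cell, with
$f(w_0\bn(Y))=\varphi(Y)\xi$. Then $\Lambda(f)=W(w)=1$. For invertible
$X\in\HH$,
\[w_0^{-1}\bn(X)w_0=\bn(-X^{-1})\,\bm(X^{-1})\,w_0\,\bn(-X^{-1}).\]
Since $|\det X|^{-n}dX$ is invariant under $X\mapsto X^{-1}$, this gives
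\[A(s)f(w_0\bn(Y))=\int_\HH\varphi(Y-X)\,|\det X|^{s-n}\,\pi(X)\xi\,dX.\]
Take $L=\HH\cap\varpi^{-j}M_n(\OO_E)$ with $j$ large, and integrate over
$Y\in L$ against $\psi_0(-Y_{nn})$. We find
$\Lambda'(A(s)f)=\lambda(\xi_L)$, where
\[\xi_L=\int_L\psi_0(-X_{nn})\,|\det X|^{s-n}\,\pi(X)\xi\,dX.\]

As $\lambda$ is not a smooth functional, we truncate before applying it.
Let $\xi_{L,l}$ be the same integral over the compact set
$\{X\in L\mid|\det X|\geq q^{-l}\}$; it is a finite sum. The substitution
$X\mapsto kXk^*$ shows that all the $\xi_{L,l}$ are fixed by one
congruence subgroup, depending only on $L$ and $\xi$. They thus converge
to $\xi_L$ inside a finite dimensional subspace of $V$. The truncated
sets are $\Gamma$-invariant, so \eqref{average} and Proposition
\ref{key} give
\[\Lambda'(A(s)f)=\lim_{l\to\infty}\lambda(\xi_{L,l})
=\int_L\Omega_s^\natural(X)\,dX.\]
Letting $j\to\infty$ and using \eqref{lc}, we obtain \eqref{ls}.

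\subsection{The Rankin-Selberg gamma factor}
We show that
\begin{equation}\label{rs}
\gamma_1(s)Z(s)\ \text{ is independent of }s.
\end{equation}
The compact open subgroups
\[U_j=\{u\in N^-(E)\mid |u_{il}|\leq q^{j(i-l)}\text{ for }i>l\},
\qquad j\geq1,\]
exhaust $N^-(E)$ and are normalised by $T(\OO_F)$. Put
\[W_j(g)=\frac1{\vol(U_j\cap N^-(F))}\int_{U_j}\psi(u^*)W(gu)\,du.\]
Let $\Phi_j(x)=\psi_0(-x_n)$ if $\|x\|\leq r_j$, and $\Phi_j(x)=0$
otherwise, where $r_j\geq j\max_{u\in U_j}\|e_nu\|$ will be taken large.

Consider first the left side of \eqref{fe} for $(W_j,\Phi_j)$. The
function $\widetilde W_j$ is a linear combination of right translates of
$\widetilde W$ by elements ${}^tu^{-1}\in N(E)$. By \eqref{choice}, it
vanishes at each $p\in P$ with $|\det p|\neq1$. The support of
$\hat\Phi_j$ is a ball around $e_n$ which shrinks as $r_j$ grows. So for
$r_j$ large, $\hat\Phi_j(e_ng)\neq0$ implies $g=pk$, with $p\in P$ and
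$k$ in a congruence subgroup fixing $\widetilde W_j$. The integrand of
$\Psi(1-s,\widetilde W_j,\hat\Phi_j)$ is then supported on $|\det g|=1$.
Hence this integral is a number $c_j$ independent of $s$.

On the right side of \eqref{fe} we integrate over the open cell $g=tv$,
with $t\in T(F)$ and $v\in N^-(F)$. We normalise $dg$ so that it equals
$\delta(t)^{-1}d^\times t\,dv$ there. Insert the definition of $W_j$;
the triple integral converges absolutely by Proposition
\ref{numerator}. Replace $u$ by $v^{-1}u$. Since $\psi(v^*)=1$,
comparison with \eqref{coords} gives
\[\Psi(s,W_j,\Phi_j)=\int_\HH\Omega_s(X)\chi_j(X)\,dX,\]
where
\[\chi_j(u^*tu)=
\frac{\vol\{v\in uU_j\cap N^-(F)\mid\|e_ntv\|\leq r_j\}}
{\vol(U_j\cap N^-(F))}.\]
The set $uU_j\cap N^-(F)$ is empty or a coset of $U_j\cap N^-(F)$, so
$0\leq\chi_j\leq1$. We have $\chi_j(u^*tu)=1$ as soon as $u\in U_j$ and
$|t_n|\leq j$. Also $\chi_j$ is $\Gamma$-invariant, as one sees by
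replacing $v$ with $a^{-1}va$. By \eqref{average}, Proposition \ref{key}
and dominated convergence, $\Psi(s,W_j,\Phi_j)\to Z(s)$. Therefore
$\gamma_1(s)Z(s)=\lim_jc_j$, which proves \eqref{rs}.

\begin{proof}[Proof of Theorems \ref{matching} and \ref{gamma}]
By \eqref{ls} and \eqref{rs}, there is a constant $c$ such that
$\gamma_1(s)=c\,C(s)$ on an interval. Both sides are meromorphic, so
this holds for all $s$, and $c\neq0$ by \eqref{eps}. This is Theorem
\ref{gamma}. By Proposition \ref{numerator}, the polynomials $P_1$ and
$P_2$ now have the same roots with the same multiplicities. Both have
constant term $1$, so they are equal.
\end{proof}

\subsection{Convergence}\label{section:convergence}
It remains to prove Proposition \ref{key}. Estimating \eqref{coords} by
Lemma \ref{bound} leads, as $s\to0$, to the integral of $\delta$ over
$N^-(E)$, which just fails to converge when $n>1$. Averaging over
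$\Gamma$ will supply the extra factor in the following lemma.

\begin{lemma}\label{estimate}
There is an $\varepsilon\in(0,1)$ such that
\[\int_{N^-(E)}\delta(u)^{1-\varepsilon}
\prod_{i=1}^{n-1}\langle\im u_{i+1,i}\rangle^{-1}\,du<\infty.\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Let
$\eta\in(0,1)$ be an exponent that works for $n-1$, and put
$\varepsilon=\eta/(8n)$. Write the upper left block of $u$ of size $n-1$
as $u'=pk$, with $p$ upper triangular and $k\in GL_{n-1}(\OO_E)$. Write
the last row of $u$ as $(yk,1)$, with $y\in E^{n-1}$. Then $du=dy\,du'$
and
\[u=\begin{pmatrix}p&0\\0&1\end{pmatrix}
\begin{pmatrix}1_{n-1}&0\\y&1\end{pmatrix}
\begin{pmatrix}k&0\\0&1\end{pmatrix}.\]
Applying \eqref{minors} to the middle factor, we get
$\delta(u)=\delta(u')\prod_{j<n}M_j^{-2}$, where
$M_j=\max(1,|y_1|,\ldots,|y_j|)$. Since
$\langle y_j\rangle\leq M_j\leq M_{n-1}$ and $4n\varepsilon=\eta/2$,
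\[\delta(u)^{1-\varepsilon}\leq\delta(u')^{1-\varepsilon}\,
\langle y_{n-1}\rangle^{-2+\eta/2}
\prod_{j=1}^{n-2}\langle y_j\rangle^{-2-2\varepsilon}.\]
Moreover $u_{n,n-1}=\kappa y_{n-1}+\beta$, where $\kappa=k_{n-1,n-1}$
and $\beta$ does not involve $y_{n-1}$. Comparing last rows in $u'=pk$
and using \eqref{minors}, we get
$|\kappa|^{-1}=\|e_{n-1}u'\|\leq\delta(u')^{-1/2}$.

On any ball of radius $\rho$ in $F$, the mean value of
$\langle x\rangle^{-1}\leq|x|^{-\eta}$ is $O(\rho^{-\eta})$. The affine
map $y_{n-1}\mapsto\im(\kappa y_{n-1}+\beta)$ carries the uniform
measure on $|y_{n-1}|\leq r$ to the uniform measure on a ball of radius
$\gg|\kappa|r$ in $F$. Summing over the values $r\geq1$ of
$\langle y_{n-1}\rangle$, which form a geometric progression, we obtain
\[\int_E\frac{\langle y_{n-1}\rangle^{-2+\eta/2}}
{\langle\im u_{n,n-1}\rangle}\,dy_{n-1}
\ll\sum_r r^{\eta/2}(|\kappa|r)^{-\eta}\ll\delta(u')^{-\eta/2},\]
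uniformly in $\beta$. The integrals over $y_1,\ldots,y_{n-2}$ converge.
Finally $\delta(u')^{1-\varepsilon-\eta/2}\leq\delta(u')^{1-\eta}$, so
the integral over $u'$ converges by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $X=u^*tu$, and let $u=\nu bk$ be an Iwasawa decomposition. Put
$x_i=\im u_{i+1,i}$ and $x_i'=\im\nu_{i,i+1}$; these do not depend on
$t$. Then $X=\nu_1\,tb\,k$ with $\nu_1=u^*t\nu t^{-1}\in N(E)$, and
$\im(\nu_1)_{i,i+1}=\tau_ix_i'-x_i$. For $(z,a)\in\Gamma$ we have
$zaXa=(a\nu_1a^{-1})\,tb\,(zaka)$, and $zaka\in kJ$ because $J$ is
normal in $GL_n(\OO_E)$. Hence
\[\Omega_s(zaXa)=\psi_0\Big(-z\tau_n+\sum_{i<n}\frac{a_i}{a_{i+1}}
(\tau_ix_i'-x_i)\Big)\,W(tbk)\,|\det t|^{s-n}.\]
The elements $z$ and $a_i/a_{i+1}$ run independently over
$1+\varpi^m\OO_F$. By orthogonality of characters and Lemma \ref{bound},
there is an $R\geq1$ such that $\Omega_s^\natural(X)=0$ unless
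\[|\tau_n|\leq R,\qquad|\tau_ix_i'-x_i|\leq R,\qquad
|\tau_i|\leq R\,|b_{i+1}/b_i|\qquad(i<n).\]
Since $|W(tbk)|\ll\delta(t)\delta(u)$, we also have
\[|\Omega_s^\natural(X)|\,dX\ll
\delta(u)\,du\,\prod_{i=1}^n|\tau_i|^{is}\,d^\times\tau_i.\]

Fix $u$. The integral over $\tau_n$ is finite and independent of $u$.
For $i<n$, the integral over $\tau_i$ is
\[\ll|b_{i+1}/b_i|^{is}\,\langle x_i\rangle^{-1}.\]
Indeed, if $|x_i|\leq R$ this follows from the third condition alone. If
$|x_i|>R$, the second condition reads
$|\tau_ix_i'/x_i-1|\leq R/|x_i|<1$, and so it confines $\tau_i$ to a set
of multiplicative measure $O(|x_i|^{-1})$. Since $|\det b|=1$,
\eqref{minors} gives
\[\prod_{i<n}|b_{i+1}/b_i|^{i}=|b_n|^n=\|e_nu\|^n\leq\delta(u)^{-n/2}.\]
Altogether,
\[\int_\HH|\Omega_s^\natural(X)|\,dX\ll
\int_{N^-(E)}\delta(u)^{1-ns/2}\prod_{i<n}\langle x_i\rangle^{-1}\,du.\]
By Lemma \ref{estimate} this is finite for $0<s<s_0=\varepsilon/n$.
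\end{proof}

\begin{remark}
For the factors of $GL_m\times GL_n$, a local comparison of the two
methods is due to Shahidi \cite{shahidi84}. The idea of writing a local
coefficient as a Mellin transform of a Bessel function is also his
\cite{shahidi02}. It was developed in \cite{cst}, and for the present
parabolic by Shankman \cite{shankman}, in order to prove stability under
highly ramified twists; \eqref{ls} is a formula of this kind. Bessel
function formulas for the Rankin-Selberg Asai gamma factor appear in
\cite{jk} for $n=2$ and in \cite{chai} over finite fields. Soudry and
Zelingher \cite{sz} compare the two gamma factors of pairs over finite
fields, where there is no question of convergence. The functions $W_j$
are a variant of Howe vectors.
\end{remark}

\begin{remark}
Averaging over a compact torus is a known way of regularising
Whittaker-type integrals; see \cite[Section 2]{lm} and compare
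\cite[Section 6.3]{sv}. Lemma \ref{estimate} is modelled on the
estimates for Harish-Chandra's function $\Xi$ in \cite[Section 6.3]{sv}
and \cite[Appendix B]{bp2}.
\end{remark}

\begin{remark}
We have not computed the constant in Theorem \ref{gamma}, since it has
no effect on the $L$-functions. The exact relation between the gamma
factors is known by global methods \cite{bp1}. What is new here is the
proof.
\end{remark}

\section{Applications}

The consequences of Theorem \ref{matching} for base change from $U(3)$,
for $R$-groups of $U(n,n)$ and for the Steinberg representation are
derived in \cite[Section 4]{ar}, and those derivations need no change.
They use the theorem through the following statement.

\begin{corollary}[\cite{ar}]
A square integrable representation $\pi$ of $GL_n(E)$ is distinguished
exactly when $s=0$ is a pole of $L_2(s,As(\pi))$.
\end{corollary}

\begin{proof}
The same statement for $L_1(s,As(\pi))$ is \cite[Corollary 1.5]{akt}.
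Apply Theorem \ref{matching}.
\end{proof}

\end{document}
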